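\documentclass[11pt,twoside]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{{\mathbb S^{n-1}}}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\Z}{\mathcal Z}

\begin{document}

\title{\bf Symmetry breaking and blow-up on a half-line\\ for singular solutions of the Giga--Kohn equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider positive solutions of
\[
-\Delta u+\frac12x\cdot\nabla u+\frac1{q-1}u=u^q\qquad\text{in }\R^n\setminus\{0\},\quad n\ge3,
\]
with a nonremovable singularity at the origin. These are singular backward self-similar profiles of the semilinear heat equation. For every $1<q\le\frac{n+2}{n-2}$ we construct uncountably many nonradial solutions, so the symmetry theorem of Caffarelli, Gidas and Spruck has no counterpart for this equation. In the same range we find a solution which tends to the constant profile along one ray and decays in all other directions. The associated singular solution of the heat equation blows up exactly on a half-line. For $q>\frac{n+2}{n-2}$ the radial singular solution is known to be unique. We prove that uniqueness fails without radial symmetry, along a sequence of exponents decreasing to $\frac{n+2}{n-2}$.
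\end{abstract}

\section{Introduction}

This paper concerns the global structure of positive solutions of
\begin{equation}\label{eq}
-\Delta u+\frac12x\cdot\nabla u+\frac1{q-1}u=u^q\qquad\text{in }\R^n\setminus\{0\},
\end{equation}
where $n\ge3$ and $q>1$. A \emph{singular solution} is a positive $C^2$ solution which is unbounded near the origin. We write
\[
\beta:=\frac1{q-1},\qquad\alpha:=2\beta,\qquad\kappa:=\beta^\beta,\qquad q_S:=\frac{n+2}{n-2}.
\]
A function $u$ solves \eqref{eq} exactly when
\begin{equation}\label{v}
v(x,t):=(-t)^{-\beta}u\big(x/\sqrt{-t}\big),\qquad x\ne0,\ t<0,
\end{equation}
solves the semilinear heat equation
\begin{equation}\label{heat}
v_t=\Delta v+v^q.
\end{equation}

For $q\le q_S$, Giga and Kohn \cite{GK85} proved that $\kappa$ is the only bounded positive solution of \eqref{eq} on all of $\R^n$. When $q>\frac n{n-2}$ there is also the singular solution
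\[
\Phi(x):=\lambda|x|^{-\alpha},\qquad\lambda^{q-1}=k_0:=\alpha(n-2-\alpha).
\]
For $q>q_S$ it is the only radial one, by results of Matano and Merle \cite{MM04}, Mizoguchi \cite{Miz} and Quittner \cite{Q16}. This uniqueness is used to identify $\Phi$ as the limiting profile of radial type II blow-up \cite{MM09}. In the subcritical range, Sato and Yanagida \cite{SY} found further radial singular solutions; see Naito \cite{Nai} for the forward self-similar equation. Nonradial homogeneous solutions occur for certain $q\ge\frac{n+1}{n-3}$ (see \cite{DGW}). Below that exponent, $\Phi$ is the only positive solution which is homogeneous of degree $-\alpha$, by Bidaut-V\'eron and V\'eron \cite{BVV}.

The behavior near the origin was studied by Guedda and Kirane \cite{GuK} and recently by Xu and Yang \cite{XY}. The latter proved that, for $\frac n{n-2}<q<q_S$, every singular solution satisfies
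\begin{equation}\label{XY}
\lim_{x\to0}|x|^\alpha u(x)=\lambda,
\end{equation}
and they presented this as a step toward a classification of the global singular solutions. The model is the Lane--Emden equation $-\Delta u=u^q$, whose singular solutions in $\R^n\setminus\{0\}$ are radial for $\frac n{n-2}\le q\le q_S$ by Caffarelli, Gidas and Spruck \cite{CGS}. Two questions therefore arise. Are the singular solutions of \eqref{eq} radial when $q\le q_S$? Is $\Phi$ the only one when $q_S<q<\frac{n+1}{n-3}$? We know of no earlier answer to either question. We show that both answers are negative in every dimension.

Let $\M$ be the class of functions such that $u(x)\ge u(x')$ whenever $|x|=|x'|$ and $x_n\ge x_n'$. These functions are axially symmetric and nonincreasing in the angle between $x$ and $e_n$.

\begin{theorem}\label{T1}
Let $1<q\le q_S$. For every sufficiently large $R$ there is a nonradial singular solution $u_R\in\M$ of \eqref{eq} such that
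\[
u_R(Re_n)=\kappa/2\qquad\text{and}\qquad u_R(x)<\kappa/2\quad\text{for }|x|>R.
\]
The limit $\lim_{r\to\infty}r^\alpha u_R(r\theta)$ exists and is a positive nonconstant function of $\theta\in\Sp$.
\end{theorem}

No two of these solutions differ by an orthogonal transformation. In the range where \eqref{XY} holds they all have the same radial leading term at the origin. Their limit as $R\to\infty$ is a profile of a different kind.

\begin{theorem}\label{T2}
Let $1<q\le q_S$. There is a singular solution $u\in\M$ of \eqref{eq}, bounded in $\{|x|\ge1\}$, such that
\begin{enumerate}
\item[(1)] $u(re_n+\cdot)\to\kappa$ locally uniformly in $\R^n$ as $r\to+\infty$;
\item[(2)] for every $\varepsilon>0$, $|x|^\alpha u(x)$ is bounded in $\{|x|\ge1,\ x_n\le(1-\varepsilon)|x|\}$.
\end{enumerate}
Consequently, the solution \eqref{v} of \eqref{heat} blows up at a point $x\ne0$ at time $t=0$ if and only if $x\in\{re_n:r>0\}$.
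\end{theorem}

Classical solutions of \eqref{heat} can blow up on finite sets \cite{Mer} and on spheres \cite{GK89}. The solution in Theorem \ref{T2} is not classical at the end point of the half-line, where it is singular for all $t<0$. Its profile has one cylindrical end and is conical in the remaining directions. For embedded self-shrinking surfaces, a conjecture of Ilmanen \cite{Ilm} would exclude the analogous configuration.

Our last result treats the supercritical case.

\begin{theorem}\label{T3}
Let $k\ge2$ be an integer. There are exponents $q_j\downarrow q_S$ with
\[
\lim_{j\to\infty}\frac{q_{j+1}-q_S}{q_j-q_S}=e^{-2\pi/\sqrt{n-2}}
\]
such that, for $q=q_j$, equation \eqref{eq} has a nonradial singular solution $u$. This solution satisfies \eqref{XY}, the quotient $u/\Phi$ lies between two positive constants, and $u$ is invariant under rotation by $2\pi/k$ in the $(x_1,x_2)$-plane.
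\end{theorem}

\begin{remark}
Since $2\alpha+2<n$ for $q>q_S$, the solutions in Theorem \ref{T3} have finite Giga--Kohn energy and solve the equation weakly in $\R^n$. Thus $\Phi$ is not the only finite energy singular profile, even for $n=3$. We do not decide whether they occur as blow-up limits of classical solutions. The exponent is used as an unknown in the proof because the linearization at $\Phi$ has a one-dimensional cokernel (Lemma \ref{outer}). We make no claim about other supercritical exponents.
\end{remark}

The source of the symmetry breaking in Theorems \ref{T1} and \ref{T2} is that $\kappa$ is unstable in a half-space. A fixed point index argument in $\M$ gives solutions which are stable in the lower half-space and take the value $\kappa/2$ arbitrarily far out on the positive axis. If they were radial, they would converge to $\kappa$. Cones of functions monotone in an angle were used to break symmetry in annuli by Dancer \cite{Dan}. At the critical exponent we recover compactness from the drift, which exerts an unbalanced force on any bubble away from the origin. For Theorem \ref{T3} we attach $k$ bubbles to $\Phi$, using a reduction of the type developed by del Pino, Felmer and Musso \cite{DFM}. The bubbles excite an oscillating radial mode of $\Phi$, and its phase selects the exponents $q_j$.

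Section \ref{S2} collects the basic tools. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S3}, \ref{S4} and \ref{S5}.

\section{Decay estimates and integral identities}\label{S2}

Set
\[
\rho(x):=e^{-|x|^2/4},\qquad\A:=-\Delta+\tfrac12x\cdot\nabla+\beta,\qquad
e(u):=\frac12|\nabla u|^2+\frac\beta2u^2-\frac{u^{q+1}}{q+1}.
\]
Equation \eqref{eq} reads $\A u=u^q$. If a solution is bounded near infinity, interior estimates on balls of radius $1/|x|$ show that its first and second derivatives grow at most polynomially. This justifies the integrations by parts against Gaussians below. We begin with a criterion for decay.

\begin{lemma}\label{decay}
For $M\ge\kappa$ there is $R_*=R_*(n,q,M)\ge1$ with the following property. Let $R\ge R_*$ and let $0<u\le M$ solve $\A u=u^q$ in $\{|x|\ge R\}$. If $m:=\max_{|x|=R}u<\kappa$, then $u<m$ in $\{|x|>R\}$ and $u=O(|x|^{-\alpha})$ at infinity.
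\end{lemma}

\begin{proof}
Put $M_1=qM^{q-1}$ and $l=2M_1+2$, and choose $R_*^2>l(l+n-2)$. If $V\le M_1$, then $(\A-V)|x|^l>0$ for $|x|\ge R_*$. Hence $\A-V$ satisfies the maximum principle for bounded functions outside any ball $B_R$ with $R\ge R_*$. Indeed, if $z$ is a bounded subsolution, $z/|x|^l$ tends to zero and has no positive interior maximum.

Choose $0<a\le n-2$ with $a/2\le\beta-m^{q-1}$, and let $S=m(R/|x|)^a$. Then $\A S\ge(\beta-a/2)S\ge S^q$, so $u\le S$. Next let $0<b<\min\{2,a(q-1)\}$. As $|x|\to\infty$,
\[
(\A-u^{q-1})\big(|x|^{-\alpha}-|x|^{-\alpha-b}\big)=\big(b/2+o(1)\big)|x|^{-\alpha-b}.
\]
A second comparison gives $u=O(|x|^{-\alpha})$.
\end{proof}

The next lemma is the Pohozaev identity of \cite{GK85}, written in an exterior domain.

\begin{lemma}\label{poho}
Let $1<q\le q_S$ and let $u\ge0$ be a bounded solution of $\A u=u^q$ in $\{|x|\ge r\}$, $r>0$. Set
\[
\chi:=\frac{n-|x|^2/2}{q+1},\qquad a_q:=\frac{n+2-(n-2)q}{2(q+1)}+\frac{q-1}{4(q+1)}|x|^2>0.
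\]
Then
\begin{equation}\label{P}
\int_{|x|>r}a_q|\nabla u|^2\rho=-\int_{|x|=r}\Big[r\Big(u_r^2-\frac12|\nabla u|^2+\frac{u^{q+1}-\beta u^2}{q+1}\Big)+\chi uu_r\Big]\rho.
\end{equation}
In particular, if $u=0$ on $\{|x|=r\}$, then $u\equiv0$.
\end{lemma}

\begin{proof}
We have $\operatorname{div}(\rho x)=(q+1)\chi\rho$ and $\operatorname{div}(\rho\nabla\chi)=-\chi\rho$. Together with the equation, these give
\[
\operatorname{div}\Big(\rho\Big[(x\cdot\nabla u+\chi u)\nabla u-e(u)x-\frac12u^2\nabla\chi\Big]\Big)
=\Big(1-\frac{q-1}2\chi\Big)|\nabla u|^2\rho.
\]
Integration yields \eqref{P}. If $u$ vanishes on the sphere, the right side of \eqref{P} is $-\frac r2\int u_r^2\rho\le0$.
\end{proof}

We shall use Quittner's Liouville theorem \cite[Theorem 1]{Q21}: equation \eqref{heat} has no positive classical solution in $\R^N\times\R$ if $(N-2)q<N+2$. Through the method of \cite{PQS} it gives the following bound.

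\begin{lemma}\label{univ}
If $1<q<q_S$ and $u\ge0$ solves $\A u=u^q$ in $\{|x|>\delta\}$, then $u(x)\le C(n,q)(1+|x|^{-\alpha})$ for $|x|\ge3\delta$.
\end{lemma}

\begin{proof}
By \cite[Theorem 4]{Q21}, a nonnegative solution of \eqref{heat} in $\Omega\times(-2,0)$, with $\Omega$ any domain, satisfies $v(x,-1)\le C(n,q)(1+\operatorname{dist}(x,\partial\Omega)^{-\alpha})$. Apply this to \eqref{v} with $\Omega=\{|x|>\sqrt2\delta\}$.
\end{proof}

We call $u$ \emph{stable} in an open set $D$ if
\begin{equation}\label{stab}
\int\big(|\nabla\zeta|^2+\beta\zeta^2-qu^{q-1}\zeta^2\big)\rho\ge0\qquad\text{for all }\zeta\in C_c^\infty(D).
\end{equation}

\begin{lemma}\label{half}
(1) The constant $\kappa$ is not stable in $\R^n_-:=\{x_n<0\}$.

(2) If $u\in\M$ is a positive nonradial solution of \eqref{eq}, then $(x_1\partial_n-x_n\partial_1)u>0$ in $\{x_1>0\}$.
\end{lemma}

\begin{proof}
Since $q\kappa^{q-1}-\beta=1$, the form in \eqref{stab} has the value $\int_{\R^n_-}(1-x_n^2)\rho<0$ at $u=\kappa$, $\zeta=\min\{x_n,0\}$. Approximation proves (1). The function in (2) is nonnegative and not identically zero in $\{x_1>0\}$. It solves $\A\phi=qu^{q-1}\phi$, so it is positive there.
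\end{proof}

Finally, we recall the cylindrical formulation used in \cite{XY}. With $t=\ln|x|$ and $\theta=x/|x|$, the function $w(t,\theta)=|x|^\alpha u(x)$ satisfies
\[
-w_{tt}+\big(\tfrac12e^{2t}-\sigma\big)w_t-\Delta_\Sp w+k_0w=w^q,\qquad\sigma:=n-2-2\alpha.
\]
The number $\sigma$ has the sign of $q-q_S$. The energy
\begin{equation}\label{H}
H(t;w):=\int_\Sp\Big(\frac12w_t^2-\frac12|\nabla_\theta w|^2-\frac{k_0}2w^2+\frac{w^{q+1}}{q+1}\Big)d\theta
\end{equation}
satisfies $H'=(\frac12e^{2t}-\sigma)\int_\Sp w_t^2$. It is therefore nondecreasing when $q\le q_S$.

\section{Proof of Theorem \ref{T1}}\label{S3}

We first solve the subcritical problem outside a small ball. The solution is constant on the boundary, and this constant is one of the unknowns.

\begin{lemma}\label{ext}
Let $1<q<q_S$ and $0<\delta<1<R$. There is a bounded positive solution $u\in\M$ of $\A u=u^q$ in $\Omega:=\{|x|>\delta\}$ such that $u(Re_n)=\kappa/2$, $u\le\kappa$ in $\{|x|\ge R\}$, and $u$ is stable in $D:=\R^n_-\cap\Omega\cap B_R$.
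\end{lemma}

\begin{proof}
\emph{Step 1: a compact map.} Since $\beta>0$ and $\A(|x|^2+C)>0$ for large $C$, the operator $\A$ satisfies the maximum principle for bounded functions on any open set. For $g\in L^\infty(\Omega)$, let $Gg$ be the bounded solution of $\A z=g$ with $z=0$ on $\partial\Omega$. It is obtained by exhaustion and satisfies $\|Gg\|_\infty\le\|g\|_\infty/\beta$. The function $\Theta:=1-\beta G1$ is radial and positive, with $\A\Theta=0$ in $\Omega$ and $\Theta=1$ on $\partial\Omega$.

A function $g$ belongs to $\M$ if and only if
\[
g(x)\ge g\big(x-2(x\cdot\xi)\xi\big)\qquad\text{whenever }|\xi|=1,\ \xi_n\ge0,\ x\cdot\xi>0.
\]
The maximum principle in $\Omega\cap\{x\cdot\xi>0\}$ therefore shows that $G$ preserves $\M$.

Let $X$ be the space of continuous functions on $\overline\Omega$ with finite norm $\|u\|_X=\sup|u|/(1+|x|)$. Let $\mathcal K$ be the closed cone of nonnegative functions in $X\cap\M$. Put $P=Re_n$. For $u\in\mathcal K$ and $0\le m\le\kappa/2$, define
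\[
g(u):=\begin{cases}u^q,&|x|\le R,\\ \min\{u,\kappa\}^q,&|x|>R,\end{cases}
\qquad
T_m(u):=Gg(u)+\frac{\big(m-Gg(u)(P)\big)_+}{\Theta(P)}\,\Theta.
\]
The map $(m,u)\mapsto T_m(u)$ takes values in $\mathcal K$. It sends bounded sets to sets bounded in $L^\infty(\Omega)$ and in $C^1_{\rm loc}(\overline\Omega)$, and these are precompact in $X$. By uniqueness for the linear problem, it is also continuous.

\emph{Step 2: the index.} Suppose that $u=T_m(u)$ and $u(P)\le\kappa$. Then $u\le\kappa$ on $\partial B_R$ because $u\in\M$. Outside $B_R$ we have $\A u\le\kappa^q=\A\kappa$, so $u\le\kappa$ there. Thus $\A u=u^q$ in all of $\Omega$.

The boundary value $c$ of $u$ lies in $[0,\kappa/\Theta(P)]$. If $c>0$, then $u(P)=m$ by the definition of $T_m$. If $c=0$, then $u\equiv0$ by Lemma \ref{poho}, and $m=0$ because $u(P)\ge m$. In both cases $u(P)=m<\kappa$.

These fixed points are uniformly bounded. Otherwise we rescale at maximum points, which lie in $\overline B_R$. We obtain a bounded positive solution of $-\Delta U=U^q$ in $\R^n$, or in a half-space with zero boundary values. Both are impossible for $q<q_S$; see Gidas and Spruck \cite{GS}. Hence, for large $M$, no $T_m$ has a fixed point on the relative boundary of
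\[
\mathcal O:=\{u\in\mathcal K:\|u\|_X<M,\ u(P)<\kappa\}.
\]

If $u\in\overline{\mathcal O}$ and $u=\tau T_0(u)$ with $0<\tau\le1$, the same comparison gives $\A u=\tau u^q$. Lemma \ref{poho}, applied to $\tau^\beta u$, gives $u=0$. By homotopy invariance of the fixed point index in cones \cite{Am},
\[
i(T_{\kappa/2},\mathcal O,\mathcal K)=i(T_0,\mathcal O,\mathcal K)=1.
\]

\emph{Step 3: selection of a stable fixed point.} For small $\varepsilon>0$, the map $T_{\kappa/2}+\varepsilon G\mathbf 1_{\{x_n>0\}}$ preserves $\mathcal K$ and has index one on $\mathcal O$. Let $u_\varepsilon\in\mathcal O$ be a fixed point. In $D$, the function
\[
z(x):=u_\varepsilon(x_1,\dots,x_{n-1},-x_n)-u_\varepsilon(x)
\]
is nonnegative, and by convexity $\A z\ge qu_\varepsilon^{q-1}z+\varepsilon$. Thus $z>0$ in $D$. For $\zeta\in C_c^\infty(D)$ we get
\[
\int(qu_\varepsilon^{q-1}-\beta)\zeta^2\rho\le\int\nabla z\cdot\nabla(\zeta^2/z)\,\rho\le\int|\nabla\zeta|^2\rho.
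\]
Along a sequence $\varepsilon\to0$, $u_\varepsilon$ converges in $X$ to a fixed point $u\in\overline{\mathcal O}$ of $T_{\kappa/2}$. It is stable in $D$, and Step 2 gives the other properties.
\end{proof}

To reach $q=q_S$ we need bounds that are uniform in the exponent.

\begin{lemma}\label{crit}
Let $K\subset\R^n\setminus\{0\}$ be compact. There are $q_0<q_S$ and $C>0$ such that, for $q_0<q<q_S$, every singular solution which is bounded near infinity satisfies
\[
\sup_Ku+\int_{|x|>1}\big(|\nabla u|^2+u^{q+1}\big)\rho\le C.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the energy.} Let $q<q_S$ be close to $q_S$. By \eqref{XY}, which is \cite[Theorem 1.1]{XY}, and elliptic estimates, $w\to\lambda$ and $(w_t,\nabla_\theta w)\to0$ as $t\to-\infty$. Since $H$ is nondecreasing, $H\ge-C(n)$ on $\R$. With $r=e^t$ and $I(r)=\int_\Sp u(r\theta)^2d\theta$, we have
\[
H=r^{2\alpha+2}\int_\Sp\Big(u_r^2-\frac12|\nabla u|^2+\frac{u^{q+1}}{q+1}\Big)d\theta+\frac\alpha2r^{2\alpha+1}I'+\frac{\alpha^2-k_0}2r^{2\alpha}I.
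\]
Fix $r_0>0$. For $r_0/2\le r\le r_0$, identity \eqref{P} now gives
\begin{equation}\label{Y}
\int_{|x|>r}a_q|\nabla u|^2\rho\le C+b_1(r)I'(r)+b_2(r)I(r),
\end{equation}
where $b_1,b_2$ are smooth in $(r,q)$ and independent of $u$.

Let $\eta(r)$ be smooth and nondecreasing, with $\eta=0$ for $r\le r_0/2$ and $\eta=1$ for $r\ge r_0$. Put $l=2(q+1)/(q-1)$. Multiply \eqref{Y} by $(\eta^l)'$ and integrate by parts in $r$. This yields
\[
\int\eta^l|\nabla u|^2\rho\le C+C\int\eta^{l-2}u^2\rho.
\]
Testing \eqref{eq} with $\eta^lu\rho$ gives the same bound for $\int\eta^lu^{q+1}\rho$. By H\"older's inequality, $\int\eta^{l-2}u^2\rho\le C(\int\eta^lu^{q+1}\rho)^{2/(q+1)}$. Therefore
\begin{equation}\label{energy}
\int_{|x|>r_0}\big(|\nabla u|^2+u^{q+1}\big)\rho\le C(n,r_0).
\end{equation}

\emph{Step 2: no concentration.} Suppose that $q_j\uparrow q_S$ and $\sup_Ku_j\to\infty$. By \eqref{energy}, a subsequence converges weakly in $H^1_{\rm loc}(\R^n\setminus\{0\})$ to a solution $u$ with exponent $q_S$. This limit is of class $C^2$ by the Brezis--Kato argument \cite{BK}. Since $n(q_j-1)/2\le q_j+1$, the same argument bounds $u_j$ in the interior of any small ball on which $\int u_j^{q_j+1}$ is below a fixed threshold. After passing to a further subsequence, the convergence is therefore in $C^2_{\rm loc}$ outside a nonempty, locally finite set $\Sigma\subset\R^n\setminus\{0\}$. Near each $x_0\in\Sigma$,
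\[
|\nabla u_j|^2\rightharpoonup|\nabla u|^2+\nu_1\delta_{x_0},\qquad u_j^{q_j+1}\rightharpoonup u^{q_S+1}+\nu_2\delta_{x_0},\qquad\nu_2>0.
\]

Let $\zeta$ be a cutoff function equal to one near $x_0$, with small support. Test the equations for $u_j$ and $u$ with $\zeta u_j\rho$ and $\zeta u\rho$. This gives $\nu_1=\nu_2$. Testing with $\zeta\rho\,x_0\cdot\nabla u_j$ gives
\[
\int e(u_j)\,x_0\cdot\nabla(\zeta\rho)=\int(\nabla u_j\cdot\nabla\zeta)(x_0\cdot\nabla u_j)\rho.
\]
Let $j\to\infty$ and subtract the same identity for $u$. We obtain $\frac{\nu_2}n\,x_0\cdot\nabla\rho(x_0)=0$, which is false because $x_0\ne0$.
\end{proof}

\begin{lemma}\label{family}
Let $1<q\le q_S$. For every $R>1$ there is a singular solution $u_R\in\M$ which is stable in $\R^n_-\cap B_R$ and satisfies $u_R(Re_n)=\kappa/2$ and $u_R\le\kappa$ in $\{|x|\ge R\}$. For each $r>0$, the functions $u_R$ are bounded in $\{|x|\ge r\}$ uniformly in $R$.
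\end{lemma}

\begin{proof}
For $q<q_S$, let $\delta\to0$ in Lemma \ref{ext} and use Lemma \ref{univ}. If the limit were bounded near the origin, it would extend to a bounded entire solution taking the value $\kappa/2$. This contradicts \cite{GK85}, so the limit is singular.

For $q=q_S$, fix $R$ and take a limit of these solutions as $q\uparrow q_S$, using Lemma \ref{crit}. The limit $u_R$ is singular for the same reason. It satisfies the bounds of Lemma \ref{crit}, which do not depend on $R$. It remains to prove the uniform bound near infinity.

For $\xi\ge0$ put $\rho_\xi=\rho(\cdot-\xi e_n)$ and $\mathcal E(\xi)=\int_{|x|>1}e(u_R)\rho_\xi$. Two integrations by parts and \eqref{eq} give
\[
\mathcal E'(\xi)=-\frac\xi2\int_{|x|>1}(\partial_nu_R)^2\rho_\xi+O\big(e^{-(\xi-1)^2/4}\big).
\]
The error comes from the unit sphere and is uniform in $R$. We have $\mathcal E(0)\le C$. Also $\liminf_{\xi\to\infty}\mathcal E(\xi)\ge0$, because $e(u_R)\ge0$ where $u_R\le\kappa$. Hence $\int_0^\infty\xi\int_{|x|>1}(\partial_nu_R)^2\rho_\xi\,dx\,d\xi\le C$, and so
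\begin{equation}\label{flat}
\int_{B_1(\xi e_n)}(\partial_nu_R)^2\le C/\xi\qquad\text{for }\xi\ge3.
\end{equation}

Suppose that $M_j:=\sup_{|x|\ge1}u_{R_j}\to\infty$. The supremum is attained at a point $\xi_je_n$, and $\xi_j\to\infty$ by the local bounds. Let $v_j$ be associated with $u_{R_j}$ by \eqref{v}, and put $\mu_j=M_j^{-1/\alpha}$. The functions
\[
\widetilde v_j(z,\tau):=\mu_j^\alpha v_j(\xi_je_n+\mu_jz,\,-1+\mu_j^2\tau)
\]
solve \eqref{heat}, equal one at the origin, and are at most $1+o(1)$ on compact subsets of $\R^n\times\R$. A subsequence converges to a positive entire solution. The Dirichlet integral is scale invariant for $q=q_S$, so \eqref{flat} shows that the limit is independent of $z_n$. This contradicts Quittner's Liouville theorem in dimension $n-1$.
\end{proof}

\begin{lemma}\label{limit}
Let $u$ be a limit in $C^2_{\rm loc}(\R^n\setminus\{0\})$ of a sequence $u_{R_j}$ with $R_j\to\infty$. Then $u\in\M$ is a nonradial singular solution, and $u(re_n)\ge\kappa$ for all large $r$.
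\end{lemma}

\begin{proof}
Let $M\ge\kappa$ bound all $u_R$ in $\{|x|\ge1\}$, and let $R_*$ be given by Lemma \ref{decay}. That lemma and the equality $u_R(Re_n)=\kappa/2$ imply $u_R(re_n)\ge\kappa/2$ for $R_*\le r\le R$. Thus $u(re_n)\ge\kappa/2$ for all $r\ge R_*$. Applying Lemma \ref{decay} to $u$ improves this to $u(re_n)\ge\kappa$.

Suppose that $u$ is radial. For $r\ge R_*$,
\[
u'(r)=r^{1-n}e^{r^2/4}\int_r^\infty s^{n-1}e^{-s^2/4}(u^q-\beta u)\,ds\ge0.
\]
If $u>\kappa$ somewhere in $[R_*,\infty)$, this gives $u'(r)\ge c/r$ for large $r$, contrary to boundedness. So $u=\kappa$ on $[R_*,\infty)$, and $u\equiv\kappa$ by uniqueness for the ODE. But $u$ is stable in $\R^n_-$, which contradicts Lemma \ref{half}(1). Hence $u$ is nonradial, and it is singular by \cite{GK85}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemmas \ref{family} and \ref{limit}, $u_R$ is nonradial for all large $R$. Lemma \ref{decay} gives $u_R<\kappa/2$ outside $\overline B_R$ and $u_R=O(|x|^{-\alpha})$. The function $v$ in \eqref{v} is then bounded in $\{\frac12<|x|<2\}\times(-1,0)$, so it extends there to $t=0$ as a classical solution. Consequently $r^\alpha u_R(r\theta)=v(\theta,-r^{-2})\to v(\theta,0)$.

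For $t<0$, the function $v$ is positive and supercaloric. By Lemma \ref{half}(2), so is $(x_1\partial_n-x_n\partial_1)v$ in $\{x_1>0\}$. Both remain positive at $t=0$ by the strong maximum principle. Thus the limit is positive and nonconstant.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S4}

In this section $u$ is a solution given by Lemma \ref{limit}, and $v$ is defined by \eqref{v}. By Lemma \ref{family}, $u$ is bounded in $\{|x|\ge1\}$. We first examine the positive axis.

\begin{lemma}\label{axis}
As $r\to+\infty$, $u(re_n+\cdot)\to\kappa$ locally uniformly.
\end{lemma}

\begin{proof}
The function $W(y,s)=u(y+e^{s/2}e_n)$ solves $W_s+\A W=W^q$. It is bounded where $|y|\le e^{s/2}-1$. Given $s_j\to\infty$, a subsequence of $W(\cdot,s_j+\cdot)$ converges to a bounded nonnegative solution $W_\infty$ in $\R^n\times\R$. Since $\partial_nW=2e^{-s/2}W_s$, parabolic estimates show that $W_\infty$ is independent of $y_n$.

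The exponent $q$ is subcritical in dimension $n-1$. By the Liouville theorem of Merle and Zaag \cite{MZ}, every bounded nonnegative solution on $\R^{n-1}\times\R$ is $0$, $\kappa$, or $\kappa(1+e^{s-s_0})^{-\beta}$ for some $s_0$. Lemma \ref{limit} gives $W_\infty(0,s)\ge\kappa$, so $W_\infty\equiv\kappa$.
\end{proof}

Away from the axis we adapt the argument of Friedman and McLeod \cite{FM} to the angular derivative.

\begin{lemma}\label{off}
For every $\varepsilon>0$, $|x|^\alpha u$ is bounded in $\{|x|\ge1,\ x_n\le(1-\varepsilon)|x|\}$.
\end{lemma}

\begin{proof}
Write $x(\vartheta)=e_1\sin\vartheta+e_n\cos\vartheta$. Fix $0<\vartheta_0<\pi$ and a ball $B\Subset\{x_1>0\}$ centered at $x(\vartheta_0)$. Set
\[
\mathcal P:=\partial_t-\Delta-qv^{q-1},\qquad\phi:=(x_1\partial_n-x_n\partial_1)v.
\]
Then $\mathcal P\phi=0$, and $\phi>0$ for $x_1>0$ by Lemma \ref{half}(2). Comparison with the heat equation in a slightly larger ball gives $\phi\ge c>0$ in $B\times[-1,0)$.

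Choose $1<\gamma<q$ and $l=2+2\beta\gamma$. Let $0\le\zeta\in C_c^\infty(B)$ equal one near $x(\vartheta_0)$. We have
\[
\mathcal Pv^\gamma=-(q-\gamma)v^{\gamma+q-1}-\gamma(\gamma-1)v^{\gamma-2}|\nabla v|^2.
\]
The last term absorbs the cross term produced by the cutoff, so
\[
\mathcal P(\zeta^lv^\gamma)\le\zeta^{l-2}v^\gamma\big(C-(q-\gamma)\zeta^2v^{q-1}\big)\le C'.
\]
Here we used $\zeta^{l-2}v^\gamma=(\zeta^2v^{q-1})^{\beta\gamma}$. On the other hand, $\mathcal P((t+2)\phi)=\phi\ge c$. The maximum principle yields $\zeta^lv^\gamma\le K(t+2)\phi$ in $B\times[-1,0)$ for some $K$.

Since $\phi=-\partial_\vartheta v$ on the unit circle, $\partial_\vartheta\big(v(x(\vartheta),t)^{1-\gamma}\big)\ge c'>0$ for $\vartheta$ near $\vartheta_0$, uniformly in $t\in[-1,0)$. Integrate this inequality and use the monotonicity in $\vartheta$. For each $\vartheta_1>\vartheta_0$, we find that $v(x(\vartheta),t)$ is bounded for $\vartheta_1\le\vartheta\le\pi$ and $-1\le t<0$. As $\vartheta_0$ is arbitrary and $r^\alpha u(r\theta)=v(\theta,-r^{-2})$, the lemma follows.
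\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Lemmas \ref{axis} and \ref{off} give (1) and (2). By (1), $(-t)^\beta v(re_n,t)\to\kappa$ as $t\uparrow0$ for every $r>0$. By (2), $v$ stays bounded near every other point $x\ne0$.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S5}

Put $h=\frac{n-2}2$. We use three parameters: a large number $T$, a number $\tau\in[\frac12,2]$, and a number $s\in[s_0/2,2s_0]$, where $s_0=s_0(n)>0$ is specified in Lemma \ref{reduced}. Define $\sigma$, $q$ and $\delta$ by
\[
\sigma=e^{-2T}/\tau,\qquad n-2-\frac4{q-1}=\sigma,\qquad\delta^h=s\sigma.
\]
Constants and terms $o(1)$ are uniform in $s$ and $\tau$ as $T\to\infty$. Note that $0<q-q_S=O(\sigma)$, $\sigma T\to0$, $\delta^\sigma\to1$ and $\lambda\to\lambda_0:=h^h$.

With $\ell=\sqrt2e^{-T}$, the substitution $u(x)=\ell^{-\alpha}U(x/\ell)$ turns \eqref{eq} into
\begin{equation}\label{U}
-\Delta U+e^{-2T}\Lambda U=U^q,\qquad\Lambda:=y\cdot\nabla+\alpha.
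\end{equation}
The linearization at $\Phi$ is $L_0:=-\Delta+e^{-2T}\Lambda-q\Phi^{q-1}$. For $t=\ln|y|$,
\[
|y|^{\alpha+2}L_0|y|^{-\alpha}=\mathcal L:=-\partial_t^2+b(t)\partial_t-\Delta_\Sp-\omega^2,
\]
where $b(t)=e^{2(t-T)}-\sigma=\sigma(\tau e^{2t}-1)$ and $\omega^2=n-2+\sigma$.

After translation by $T$, the radial part of this operator gives the equation
\begin{equation}\label{ode}
-\varrho^{-1}(\varrho a')'-\omega^2a=g,\qquad\varrho(t):=\exp\big(\sigma t-\tfrac12e^{2t}\big).
\end{equation}
Fix $t_1>0$ so that $\int_{t_1}^\infty\varrho(t)^{-1}\int_t^\infty\varrho\,dt'\,dt\le1/(4n)$ for all small $\sigma\ge0$. For bounded $g$, a bounded function solves \eqref{ode} on $[t_1,\infty)$ exactly when
\begin{equation}\label{inf}
a'(t)=\varrho(t)^{-1}\int_t^\infty\varrho\,(\omega^2a+g).
\end{equation}
By contraction there is one such solution for each value of $a(t_1)$, and $\sup|a|\le C(|a(t_1)|+\sup|g|)$. Let $\psi$ be the solution with $g=0$ and $\psi(t_1)=1$, continued to $\R$. Iteration of \eqref{inf} shows that $\psi\ge1$ on $[t_1,\infty)$.

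For $t\le t_1$, the homogeneous equation differs from $a''+\sigma a'+\omega^2a=0$ only by the term $e^{2t}a'$. Its propagator from $t'$ to $t$ therefore has norm at most $Ce^{-\sigma(t-t')/2}$, and
\[
\psi(t)=e^{-\sigma t/2}\Big(\operatorname{Re}\big(A_\sigma e^{it\sqrt{\omega^2-\sigma^2/4}}\big)+O(e^{2t})\Big),\qquad A_\sigma\to A_0\ne0\ \text{ as }\sigma\to0.
\]
Set $\Psi(t):=(\varrho\psi)(t-T)$ and $\omega_0:=\sqrt{n-2}$. Then
\begin{equation}\label{Psi}
|\Psi(t)|\le C\min\{1,e^{T-t}\},\qquad\Psi(t)=\operatorname{Re}\big(A_0e^{i\omega_0(t-T)}\big)+o(1)\quad\text{for }|t|\le1.
\end{equation}
Fix a nonzero function $0\le\chi_0\in C_c^\infty(t_1,t_1+1)$ and put $\Xi(y):=|y|^{-\alpha-2}\chi_0(\ln|y|-T)$.

The bubbles will be centered at $p_i=(\cos\frac{2\pi i}k,\sin\frac{2\pi i}k,0,\dots,0)$, $0\le i<k$. Let $D_i=B_{r_0}(p_i)$ and $D_i'=B_{2r_0}(p_i)$. We fix $r_0<1/10$ so small that the $D_i'$ are disjoint and the Dirichlet Green function of $L_0$ in $D_i'$ is bounded by $C|y-y'|^{2-n}$. Let $\zeta_i\in C_c^\infty(D_i')$ be translates of one radial cutoff function, with $0\le\zeta_i\le1$ and $\zeta_i=1$ on $D_i$. Define
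\[
\nu:=n-\tfrac94,\qquad d(y):=\min\big\{1,\ \delta+\min_i|y-p_i|\big\},\qquad\mu:=e^{\min\{t,T\}/2},
\]
\[
\|\phi\|_*:=\sup\mu^{-1}|y|^\alpha d^\nu|\phi|,\qquad\|f\|_{**}:=\sup\mu^{-1}|y|^{\alpha+2}d^{\nu+2}|f|.
\]

\begin{lemma}\label{outer}
If $\|f\|_{**}<\infty$, there is a unique pair $(\phi,c)$ with $\|\phi\|_*<\infty$, $c\in\R$ and $L_0\phi=f+c\,\Xi$. It satisfies $\|\phi\|_*\le C\|f\|_{**}$ and
\begin{equation}\label{c}
c\int_{\R\times\Sp}\Psi(t)\chi_0(t-T)\,d\theta\,dt=-\int_{\R\times\Sp}\Psi(t)|y|^{\alpha+2}f\,d\theta\,dt.
\end{equation}
The integral on the left lies between two positive constants.
\end{lemma}

\begin{proof}
Let $\phi_i$ solve $L_0\phi_i=f$ in $D_i'$ with zero boundary values. Since $0<\nu<n-2$, the bound on the Green function gives $|\phi_i|\le Cd^{-\nu}\|f\|_{**}$. After subtracting $\sum\zeta_i\phi_i$, we may assume that $f=0$ in $\bigcup D_i$. It is then enough to solve $\mathcal La=g+c\chi_0(t-T)$ with $|a|\le C\mu$, given $|g|\le\mu$. We treat the spherical mean of $g$ and the remainder separately.

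Suppose that $g$ has mean zero on each sphere. Let $P_\xi$, $\xi\ge0$, be the Markov semigroup of $\partial_t^2-b\partial_t$ on $\R$. Since $b\ge-\sigma$, we have $P_\xi e^{t/2}\le e^{(1/4+\sigma/2)\xi}e^{t/2}$, and hence $P_\xi\mu\le e^{(1/4+\sigma/2)\xi}\mu$. The spectral gap of the sphere gives $|e^{\xi\Delta_\Sp}g|\le Ce^{-(n-1)\xi}\mu$. Therefore
\[
a=\int_0^\infty e^{\omega^2\xi}P_\xi e^{\xi\Delta_\Sp}g\,d\xi
\]
converges, solves $\mathcal La=g$, and satisfies $|a|\le C\mu$. For uniqueness, each nonconstant spherical mode of a homogeneous solution solves, after translation, $-(\varrho a')'+c'\varrho a=0$ with $c'>0$. It decays at $-\infty$ and is bounded, so multiplication by $a$ shows that it vanishes.

Suppose next that $g$ is radial. Translate by $T$ and divide by $e^{T/2}$, so that $|g|\le\min\{1,e^{t/2}\}$. The constant $c$ determined by $\int\varrho\psi(g+c\chi_0)=0$ is then bounded. On $(-\infty,t_1]$, variation of constants from $-\infty$ gives the unique solution that is $O(e^{t/2})$. Continue it by the bounded solution on $[t_1,\infty)$ with the same value at $t_1$. On both half-lines,
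\[
\big(\varrho(\psi a'-\psi'a)\big)'=-\varrho\psi(g+c\chi_0),
\]
and $\varrho(\psi a'-\psi'a)$ vanishes at $\pm\infty$. Thus $a'$ is continuous at $t_1$ for this value of $c$ and for no other. This proves the lemma.
\end{proof}

Let $B(z)=\gamma(1+|z|^2)^{-h}$ with $\gamma=(n(n-2))^{h/2}$, so that $-\Delta B=B^{q_S}$. Our approximate solution is
\[
U_0:=\Phi+\sum_i\zeta_iB_i,\qquad B_i(y):=\delta^{-h}B\big((y-p_i)/\delta\big).
\]
In $D_i'$, the function $B_i$ is comparable to $\sigma d^{2-n}$ and to $(\delta/d^2)^h$. The potential $V:=q(U_0^{q-1}-\Phi^{q-1})$ is supported in $\bigcup D_i'$. It is $O(\delta^2d^{-4})$ for $d\le\sqrt\delta$ and $O(B_i)$ for $d\ge\sqrt\delta$. Hence
\begin{equation}\label{V}
0\le V\le C(\delta/d)^{1/2}d^{-2}.
\end{equation}

From now on, all functions are \emph{symmetric}: they are even in $y_2,\dots,y_n$ and invariant under rotation by $2\pi/k$ in the $(y_1,y_2)$-plane. Let $Z_0=z\cdot\nabla B+hB$ and $Z_1=\partial_1B$. Fix a nonzero radial function $0\le\eta\in C_c^\infty(\{|z|<1\})$. For $j=0,1$, let $\Z_j$ be the symmetric function supported in $\bigcup D_i$ which equals $\delta^{-h-2}(\eta Z_j)((y-p_0)/\delta)$ in $D_0$. Then $\|\Z_j\|_{**}\le C\delta^{\nu-h}$.

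\begin{lemma}\label{lin}
For large $T$ and $\|f\|_{**}<\infty$, the problem
\begin{equation}\label{L}
(L_0-V)\phi=f+c_0\Z_0+c_1\Z_1+c\,\Xi,\qquad\int\phi\Z_0=\int\phi\Z_1=0
\end{equation}
has a unique solution $(\phi,c_0,c_1,c)$ with $\|\phi\|_*<\infty$. Moreover,
\begin{equation}\label{est}
\|\phi\|_*+\delta^{\nu-h}(|c_0|+|c_1|)\le C\|f\|_{**}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that, along a sequence $T\to\infty$, the left side of \eqref{est} equals one while $\|f\|_{**}\to0$. Pass to a subsequence so that $\delta^{\nu-h}c_j\to\widetilde c_j$ and $\delta^\nu\phi(p_0+\delta z)\to\widetilde\phi(z)$ in $C^1_{\rm loc}$. Then
\[
-\Delta\widetilde\phi-q_SB^{q_S-1}\widetilde\phi=\eta(\widetilde c_0Z_0+\widetilde c_1Z_1),\qquad|\widetilde\phi|\le C(1+|z|)^{-\nu}.
\]
Testing with $Z_0$ and $Z_1$ gives $\widetilde c_0=\widetilde c_1=0$. Potential estimates then improve the decay to $O(|z|^{2-n})$, so $\nabla\widetilde\phi\in L^2$. In this class the kernel is spanned by $Z_0,\partial_1B,\dots,\partial_nB$; see \cite{BE}. By evenness and the orthogonality conditions, $\widetilde\phi=0$.

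Together with \eqref{V}, this gives $\|V\phi\|_{**}\to0$. Lemma \ref{outer} now yields $\|\phi\|_*\to0$, a contradiction. This proves \eqref{est} and uniqueness.

For existence, write $\phi=Sg$, where $S$ is the solution operator of Lemma \ref{outer}. The system becomes $g-VSg-c_0\Z_0-c_1\Z_1=f$ and $\int\Z_jSg=0$ for $j=0,1$. The operator $VS$ is compact because $V$ has compact support. So the system is Fredholm of index zero, and it is injective.
\end{proof}

\begin{lemma}\label{nonlin}
For large $T$ there are $\phi,c_0,c_1,c$ such that $U=U_0+\phi$ solves
\begin{equation}\label{R}
-\Delta U+e^{-2T}\Lambda U-U^q=\mathcal R:=c_0\Z_0+c_1\Z_1+c\,\Xi,
\end{equation}
with
\begin{equation}\label{size}
\|\phi\|_*+\delta^{\nu-h}(|c_0|+|c_1|)\le C\sigma,\qquad\sup|\phi|/U_0=o(1).
\end{equation}
They depend continuously on $(s,\tau,T)$, with the $C^1_{\rm loc}$ topology for $\phi$.
\end{lemma}

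\begin{proof}
The error $E=U_0^q+\Delta U_0-e^{-2T}\Lambda U_0$ vanishes outside $\bigcup D_i'$ and is $O(\sigma)$ in $D_i'\setminus D_i$. In $D_i$,
\[
E=\big[(\Phi+B_i)^q-\Phi^q-B_i^q\big]+\big[B_i^q-B_i^{q_S}\big]-e^{-2T}\Lambda B_i.
\]
The first term is $O(\sigma d^{2-n})$ for $d\ge\sqrt\delta$ and $O(\delta^2d^{-4})$ for $\delta\le d\le\sqrt\delta$. In the latter range $\delta^2d^{\nu-2}\le\delta^h$, as one checks at the two end points. The other two terms are $O(\sigma|\ln\delta|\delta^{h+2}d^{-n-2})$ and $O(\sigma^2d^{1-n})$. All three are at most $C\sigma d^{-\nu-2}$, so $\|E\|_{**}\le C\sigma$.

Fix $K$ and suppose that $\|\phi\|_*\le K\sigma$. Outside $\bigcup D_i$ we have $|\phi|/U_0=O(\sigma e^{T/2})=O(\sigma^{3/4})$. In $D_i$, the cases $d\le\sqrt\delta$ and $d\ge\sqrt\delta$ both give $|\phi|/U_0=O(\delta^{1/8})$. Also $U_0^{q-1}\le C|y|^{-2}d^{-2}$. It follows that
\[
N(\phi):=(U_0+\phi)^q-U_0^q-qU_0^{q-1}\phi
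\]
has Lipschitz constant $o(1)$ on this ball, from $\|\cdot\|_*$ to $\|\cdot\|_{**}$. For a suitable $K$, Lemma \ref{lin} and the contraction principle give a unique solution of \eqref{L} with $f=E+N(\phi)$ in the closed ball. Uniqueness and local elliptic compactness give the continuity.
\end{proof}

It remains to make $\mathcal R$ vanish. Put $W=|y|^\alpha U$ and $\mathcal DU=(y-p_0)\cdot\nabla U+hU$, and let $D_*=\{|y-p_0|<\sqrt\delta\}$. Define
\[
F_0:=\int_{D_*}\mathcal R\,\mathcal DU\,dy,\qquad F_1:=\int_{-1}^1\int_\Sp|y|^{\alpha+2}\mathcal R\,W_t\,d\theta\,dt,
\]
and $F_2:=-c\int_{\R\times\Sp}\Psi(t)\chi_0(t-T)\,d\theta\,dt$.

\begin{lemma}\label{reduced}
For large $T$, the equations $F_0=F_1=F_2=0$ imply $\mathcal R=0$. There are positive constants $s_0,a_0,a_1,a_2$, depending only on $n$ and $k$, such that
\[
\frac{F_0}\sigma=a_0(s-s_0)+o(1),\qquad\frac{F_1}\sigma=a_1(\tau-1)+o(1),\qquad\frac{F_2}\sigma=a_2s\operatorname{Re}\big(A_0e^{-i\omega_0T}\big)+o(1).
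\]
\end{lemma}

\begin{proof}
By \eqref{size} and interior estimates, $|\phi|+d|\nabla\phi|\le C\sigma d^{-\nu}$ for $|t|\le1$. Consequently,
\begin{equation}\label{two}
\delta^hU(p_0+\delta z)\to B(z),\qquad U(p_0+\sqrt\delta z)\to\lambda_0+\gamma|z|^{2-n},
\end{equation}
in $C^1_{\rm loc}(\R^n)$ and $C^1_{\rm loc}(\R^n\setminus\{0\})$, respectively. The function $\Xi$ vanishes for $|t|\le1$. Hence $(F_0,\delta F_1/k)$ is the image of $(c_0,c_1)$ under a matrix converging to $\operatorname{diag}(\int\eta Z_0^2,\int\eta Z_1^2)$. This proves the first assertion. Put $S_0=\int|\nabla B|^2=\int B^{q_S+1}$.

\emph{The term $F_0$.} Let $U_{\mathbf n}$ be the outer normal derivative on $\partial D_*$. The Pohozaev identity and the second limit in \eqref{two} give
\[
\int_{D_*}(-\Delta U)\mathcal DU=-\int_{\partial D_*}\Big(\sqrt\delta\,U_{\mathbf n}^2-\frac{\sqrt\delta}2|\nabla U|^2+hUU_{\mathbf n}\Big)=\delta^h(a_0+o(1)),
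\]
with $a_0=2h^2\gamma\lambda_0|\Sp|$. In $D_*$ we have $U+d|\nabla U|\le CB_0$. Since $h-\frac n{q+1}=\frac\sigma{n-\sigma}$, dominated convergence gives
\[
\int_{D_*}U^q\,\mathcal DU=\frac\sigma{n-\sigma}\int_{D_*}U^{q+1}+O(\delta^{n/2})=\sigma\Big(\frac{S_0}n+o(1)\Big).
\]
The drift contributes at most $C\sigma\int_{D_*}B_0^2/d=O(\sigma\sqrt\delta)$. This proves the first expansion, with $s_0=S_0/(na_0)$.

\emph{The term $F_1$.} With $H$ as in \eqref{H}, equation \eqref{R} gives
\[
F_1=\sigma\int_{-1}^1\int_\Sp(\tau e^{2t}-1)W_t^2\,d\theta\,dt-H(1;W)+H(-1;W).
\]
At $t=\pm1$, the function $W-\lambda$ and its gradient are $O(\sigma)$. Because $\lambda^q=k_0\lambda$, the two values of $H$ differ by $O(\sigma^2)$. Moreover, $\int_{|t|<1}(\phi^2+|\nabla\phi|^2)=O(\delta^{1/2})$. Thus $W_t^2\,d\theta\,dt$ converges on $\{|t|\le1\}$ to the sum of the masses $\int(\partial_1B)^2=S_0/n$ at the points $p_i$. The second expansion follows, with $a_1=kS_0/n$.

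\emph{The term $F_2$.} Let $Q=U^q-\Phi^q-q\Phi^{q-1}(U-\Phi)\ge0$. Then $L_0(U-\Phi)=Q+\mathcal R$, and \eqref{c} gives
\[
F_2=\int_{\R\times\Sp}\Psi(t)|y|^{\alpha+2}(Q+c_0\Z_0+c_1\Z_1)\,d\theta\,dt.
\]
By \eqref{size}, the terms $c_j\Z_j$ contribute $O(\sigma\delta^{1/4})$. Outside $\bigcup D_i$ we have $|y|^{\alpha+2}Q\le C\sigma^2\mu^2$. By \eqref{Psi}, this region contributes $O(\sigma^2e^T)=O(\sigma^{3/2})$. In $D_i\cap\{d\ge\sqrt\delta\}$ we have $Q\le CB_i^2\le C\sigma\sqrt\delta\,d^{1-n}$, which contributes $O(\sigma\sqrt\delta)$. Finally, $Q\le CB_i^q$ in $D_i\cap\{d\le\sqrt\delta\}$. By \eqref{two} and dominated convergence, the integral of $Q$ over this set is $\delta^h(\int B^{q_S}+o(1))$. The third expansion now follows from \eqref{Psi}, with $a_2=k\int B^{q_S}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $T_j=T_0+j\pi/\omega_0$ be the zeros of $\operatorname{Re}(A_0e^{-i\omega_0T})$. Consider the box of parameters
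\[
(s,\tau,T)\in\Big[\frac{s_0}2,2s_0\Big]\times\Big[\frac12,2\Big]\times\Big[T_j-\frac\pi{2\omega_0},T_j+\frac\pi{2\omega_0}\Big].
\]
For large $j$, Lemma \ref{reduced} shows that each of $F_0,F_1,F_2$ has opposite signs on the corresponding pair of faces. By the Poincar\'e--Miranda theorem they have a common zero. There $U$ is a positive classical solution of \eqref{U}.

At these zeros, the expansions give $\tau\to1$ and $T-T_j\to0$. Hence $\sigma=(1+o(1))e^{-2T_j}$. Since $(q-q_S)/\sigma$ has a positive limit, the exponents $q_j$ have the stated asymptotics.

By \eqref{size}, $|y|^\alpha U$ lies between two positive constants for each $j$, and it tends to $\lambda$ as $y\to0$. As $j\to\infty$, we have $U(p_0)\to\infty$ and $U(e_n)\to\lambda_0$. So $U$ is nonradial for large $j$. Returning to the variable $x$ completes the proof.
\end{proof}

\end{document}
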